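\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\bar{\mathbb{F}}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Sw}{\operatorname{Swan}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sch}{\mathsf{s}}

\begin{document}

\title{Exotic higher Kloosterman sums in finite semi-simple algebras}
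\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Wan's asymptotic formula for higher Kloosterman sums over a finite semi-simple algebra in three ways. The sum may be twisted by any irreducible character of the unit group, the phase may be a rational function, and the trace may be replaced by a non-degenerate invariant polynomial, such as an Adams operation or a symmetric power. For polynomial phases we determine the exact exponent and the best constant in the error term. The error has square root size exactly when the invariant is linear or the character is generic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$ and a non-trivial additive character $\psi$ of $\F_q$. Throughout,
$$M=M_{d_1}(\F_{q^{n_1}})\times\cdots\times M_{d_k}(\F_{q^{n_k}}),\qquad n=\sum_i n_id_i^2\geq 2,\qquad m=\sum_i n_id_i .$$
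Thus $m\geq2$. The reduced trace $\Tr_M$ and the reduced norm $\Nm_M$ are the trace and the determinant for the action of $M$ on the $m$-dimensional $\F_q$-space $\bigoplus_i\F_{q^{n_i}}^{d_i}$.

Call a non-constant $f\in\F_q(t)$ \emph{reduced} if all its poles in $\mathbb P^1(\Fb)$ have order prime to $p$. This is the usual Artin-Schreier normalization. Put
$$r=\deg f+\#\{\text{poles of $f$ in }\Fb\},\qquad S(f)=\sum_{a\in\F_q}\psi(f(a)).$$
Here and below, terms in which $f$ is evaluated at a pole are omitted. For a polynomial, $r$ is the degree. In all cases Weil's bound reads $|S(f)|\leq(r-1)\sqrt q$.

\begin{definition}
Let $\chi$ be an irreducible character of $M^*$, of any dimension. Let $h$ be a polynomial on $M$, defined over $\F_q$ and invariant under conjugation on $M\otimes\Fb$. For $b\in\F_q^*$, set
$$K_{M,f,h}(b,\chi,\psi)=\sum_{x\in M^*,\ \Nm_M(x)=b}\chi(x)\,\psi\big(f(h(x))\big).$$
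When $h=\Tr_M$, we write $K_{M,f}(b,\chi,\psi)$.
\end{definition}

If $\chi(x)$ is replaced by the matrix of $x$ in the underlying representation, the sum becomes the scalar $K_{M,f,h}/\chi(1)$. Square root cancellation therefore means a bound of order $\chi(1)q^{(n-1)/2}$.

For $\chi=1$ and a reduced polynomial $f$, Wan \cite[Theorem 1.2]{Wa} proved
\begin{equation}\label{wan}
\left|K_{M,f}(b,1,\psi)-\frac{|M^*|+(-1)^{\sum_i d_i}(q-1)q^{\frac{n-m}2}}{q(q-1)}\,S(f)\right|\leq(rm-r+1)q^{\frac{n-1}2}.
\end{equation}
In \cite[Section 4]{Wa} he asked for extensions to abelian and non-abelian characters, to rational $f$, and to Adams operations and symmetric powers. For characters factoring through the determinants, the cases $f=t$ and $f=1/t$ are treated by Wan-Zhang \cite{WZ}, building on Katz \cite{K0}, Lin-Wan \cite{LW} and Fu-Wan \cite{FW}. We treat all of these extensions together.

To state the results, recall Green's parametrization \cite{Gr}, \cite[Chapter IV]{Mac}. Let $\mathbb X$ be the direct limit, under the norm maps, of the character groups of the $\F_{q^e}^*$. An irreducible character of ${\rm GL}_{d_i}(\F_{q^{n_i}})$ is given by finitely many triples $(e,\theta,\lambda)$. The $\theta\in\mathbb X$ lie in distinct orbits of $\theta\mapsto\theta^{q^{n_i}}$, the orbit of $\theta$ has size $e/n_i$, and $\lambda$ is a non-empty partition, with $\sum e|\lambda|=n_id_i$. In particular $\theta$ is a character of $\F_{q^e}^*$. Collecting the triples of all factors, we describe $\chi$ by a list
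$$(e_j,\theta_j,\lambda_j)_j,\qquad l_j=|\lambda_j|,\qquad\sum_je_jl_j=m.$$
We follow the convention of \cite{Mac}, so the trivial character has the triples $(n_i,1,(1^{d_i}))$. The character $\chi$ is \emph{generic} if every $\lambda_j$ is a single row. Cuspidal characters and the Steinberg character are generic.

For a multiset $\zeta=(\zeta_1,\dots,\zeta_m)$ in $\mathbb X$, put
$$E(\zeta)=\{\eta\in\mathbb X:\ \eta\text{ occurs in }\zeta,\ \eta^m=\zeta_1\cdots\zeta_m\},\qquad\delta(\zeta)=|E(\zeta)|.$$
Let $\xi$ be the multiset of the $\theta_j^{q^u}$, $0\leq u<e_j$, each taken $l_j$ times. Our first result is the following.

\begin{theorem}\label{thmA}
Let $\chi$ be any irreducible character of $M^*$, let $f\in\F_q(t)$ be reduced, and let $b\in\F_q^*$. If $p=2$ and $m\equiv2\pmod4$, assume that $f$ is not of the form $\alpha+\beta/t$. Let $\nu\leq m$ be the number of roots of $t^m-m^mb$ in $\Fb$, counted with multiplicity, which are not poles of $f$. Then
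$$\big|K_{M,f}(b,\chi,\psi)-C_M(b,\chi)S(f)\big|\leq\big((r-1)(m-\delta(\xi))+\nu\big)\,\chi(1)\,q^{\frac{n-1}2},$$
where
$$C_M(b,\chi)=\frac1q\Big(\sum_{\Nm_M(x)=b}\chi(x)+\sum_{\eta\in E(\xi),\ \eta^q=\eta}\eta(b)G(\chi,\bar\eta)\Big)$$
and $G(\chi,\bar\eta)=\sum_{x\in M^*}\chi(x)\bar\eta(\Nm_M(x))\psi(\Tr_M(x))$.
\end{theorem}

The coefficient $C_M(b,\chi)$ is explicit. The first sum is $\chi_0(b)|M^*|/(q-1)$ if $\chi=\chi_0\circ\Nm_M$, and is zero otherwise. By Kondo's formula (\ref{kondo}) below, $G(\chi,\bar\eta)$ is a product of classical Gauss sums up to an explicit factor. For $\chi=1$ and a polynomial $f$, we have $E(\xi)=\{1\}$ and $\nu=m$, and the theorem is exactly (\ref{wan}). For $f=1/t$ the constant is $2m-\delta(\xi)$ if $p\nmid m$ and $m-\delta(\xi)$ if $p\mid m$. The corresponding constants in \cite{WZ} are $2m$ and $m$.

\begin{remark}
The exception in characteristic $2$, which also appears in \cite{WZ}, cannot be removed. Take $M=\F_q^2$ and the standard character $\psi$. For $a\neq0$, the equation $x+1/x=a$ has $1+\psi(1/a)$ solutions. Hence $K_{M,1/t}(1,1,\psi)=q-2$, while the main term is $-1$.
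\end{remark}

We now replace the trace by a more general invariant. Restricting $h$ to the diagonal matrices of $M\otimes\Fb$ gives a polynomial $h(t_1,\dots,t_m)$. Let $s\geq1$ be its degree and $h_s$ its leading form.

\begin{definition}\label{nd}
The invariant $h$ is non-degenerate if the equations
$$t_1\frac{\partial h_s}{\partial t_1}=\cdots=t_m\frac{\partial h_s}{\partial t_m}=t_1\cdots t_m=0$$
have no non-zero solution over $\Fb$.
\end{definition}

Testing on the coordinate axes shows that then $p\nmid s$ and that every $t_i^s$ occurs in $h$. Writing $\lambda_{j,i}$ for the $i$-th row of $\lambda_j$, define
$$\kappa=\sum_je_j\sum_{i\geq1}\Big(i-\Big\lceil\frac is\Big\rceil\Big)\lambda_{j,i},\qquad
\cE=K_{M,f,h}(b,\chi,\psi)-\frac{S(f)}q\sum_{\Nm_M(x)=b}\chi(x).$$
Note that $\kappa=0$ if and only if $s=1$ or $\chi$ is generic.

\begin{theorem}\label{thmB}
Let $\chi$ be any irreducible character of $M^*$, let $h$ be non-degenerate of degree $s$, and let $f\in\F_q(t)$ be reduced. Assume that $f$ has a pole at $\infty$ (for instance, that $f$ is a polynomial), or that $2(p-1)>ms^{m-1}$. Then for all $b\in\F_q^*$,
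$$|\cE|\leq rms^{m-1}\,\chi(1)\,q^{\frac{n-1}2+\kappa}.$$
\end{theorem}

For polynomial $f$ this exponent is exact, and the best constant counts tableaux. Cut each $\lambda_j$ into \emph{bands}, consisting of its first $s$ rows, its next $s$ rows, and so on. A \emph{filling} $Y$ chooses, for each $j$, each $0\leq u<e_j$ and each band of $\lambda_j$, a semistandard tableau having the shape of that band, with entries among the $s$ solutions $\zeta\in\mathbb X$ of $\zeta^s=\theta_j^{q^u}$ (ordered in any way). The entries of $Y$ form a multiset of size $m$. Put
$$D=\frac1s\sum_Y\big(rm-(r-1)\delta(Y)\big)>0.$$

Optimality is measured over extension fields. Let $N$ be divisible by all $e_j$, so that $M\otimes\F_{q^N}=\prod_iM_{d_i}(\F_{q^N})^{n_i}$. Define an irreducible character $\chi_N$ of its unit group by replacing each triple of $\chi$ by the $e_j$ triples $(1,\theta_j^{q^u},\lambda_j)$. The $u$-th of these is attached to the copy of $M_{d_i}$ numbered $u \bmod n_i$. Let $\cE_N$ be the error term for $M\otimes\F_{q^N}$, $\chi_N$ and $\psi\circ\Tr_{\F_{q^N}/\F_q}$, with the same $f,h,b$.

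\begin{theorem}\label{thmC}
In Theorem \ref{thmB}, the factor $rms^{m-1}$ can be replaced by $D+O(q^{-1/2})$, where the implied constant depends only on $m,r,s$. If $f$ is a polynomial, then for every choice of $M,\chi,h,f,b$,
$$\limsup_{N}\frac{|\cE_N|}{\chi_N(1)\,q^{N(\frac{n-1}2+\kappa)}}=D.$$
In particular, for polynomial $f$ the error term has square root size if and only if $s=1$ or $\chi$ is generic.
\end{theorem}

For $s=1$ the only filling is $\xi$. So the constant in Theorem \ref{thmA}, and in particular the one in (\ref{wan}), is best possible for every polynomial $f$. Rational $f$ is discussed in Remark \ref{remrat}. Taking $\chi=1$ and $f=t$ gives the following estimate for Adams operations and symmetric powers.

\begin{cor}\label{corD}
Let $g=\sum_{i=0}^sg_it^i\in\F_q[t]$ have degree $s\geq1$. Let $h(x)=\Tr_M(g(x))$ with $p\nmid s$, or let $h(x)=\sum_ig_i\Tr({\rm Sym}^ix)$ with $p>s+m-2$. Then $h$ is non-degenerate. If $b\in\F_q^*$ and $c_i$ denotes the remainder of $d_i$ modulo $s$, then
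$$\Big|\sum_{\Nm_M(x)=b}\psi(h(x))\Big|\leq ms^{m-1}q^{\frac{n-1}2+\kappa},\qquad\kappa=\sum_in_i\,\frac{(s-1)d_i^2-c_i(s-c_i)}{2s}.$$
The exponent is exact, and the best asymptotic constant is $D=\frac ms\prod_i\binom s{c_i}^{n_i}$.
\end{cor}

\begin{remark}
For commutative $M$ and $h=\Tr_M\circ g$, this estimate is recorded in \cite[Section 4]{Wa}. In the non-commutative case, the closest earlier work is by Gorodetsky-Rodgers \cite{GR}. They evaluated $\sum\psi(\Tr g(x))$ over ${\rm GL}_d(\F_q)$ through an infinite product of $L$-functions, obtained the saving $q^{-d^2/2s}$, and proved related results for ${\rm SL}_d$. Their product corresponds to the one-column case of the Schur function identity (\ref{gen}) below.
\end{remark}

The proof in \cite{Wa} rests on a product formula for Gauss sums over ${\rm GL}_d$, which is not available for a general $h$. Instead we pass to maximal tori by Deligne-Lusztig theory, as was done for Gauss sums by Saito-Shinoda \cite{SS} and Braverman-Kazhdan \cite{BK}. We then decompose the cohomology of the torus under a product of symmetric groups. For $s=1$ only the sign character occurs, a phenomenon which goes back to Deligne \cite[Section 7]{De}. For $s>1$ other characters occur, and they produce the exponent $\kappa$. As in \cite{Wa}, the main term comes from inertia invariants at $0$.

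\section{Reduction to \'etale subalgebras}

Let $\Gamma=\prod_jS_{l_j}$. For a tuple $\mu=(\mu_j)$ of partitions with $|\mu_j|=l_j$, let $\phi_\mu$ be the corresponding irreducible character of $\Gamma$. One-row partitions give the trivial character. For $w=(w_j)\in\Gamma$, let
$$B_w=\prod_j\ \prod_{c\text{ a cycle of }w_j}\F_{q^{e_j|c|}}.$$
This \'etale algebra has degree $m$. We embed it in $M$, sending the fields with index $j$ into the simple factor to which $j$ belongs. Let $\vartheta_w$ be the character of $B_w^*$ given on those fields by $\theta_j$ composed with the norm to $\F_{q^{e_j}}$. Let $\mathrm{DL}_w$ be the Deligne-Lusztig character of $M^*$ attached to $(B_w^*,\vartheta_w)$, and put $\epsilon=(-1)^{\sum d_i+\sum l_j}$. By \cite{Gr}, \cite[Theorem 3.2]{LS} and \cite[Theorem 7.1]{DLu},
\begin{equation}\label{green}
\chi=\frac\epsilon{|\Gamma|}\sum_{w\in\Gamma}\sgn(w)\phi_\lambda(w)\mathrm{DL}_w,\qquad \mathrm{DL}_w(1)=\epsilon\sgn(w)\,q^{-\frac{n-m}2}\frac{|M^*|}{|B_w^*|}.
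\end{equation}

For partitions $\lambda,\mu$ of an integer $l$ and for $0<z<1$, define
$$A_{\lambda\mu}(z)=\frac{\sum_{w\in S_l}\phi_\lambda(w)\phi_\mu(w)\mathsf p_w(z)}{\sum_{w\in S_l}\phi_\lambda(w)\mathsf p_w(z)},\qquad\mathsf p_w(z)=\prod_{c\text{ a cycle of }w}\frac1{1-z^{|c|}}.$$
For a tuple $\mu$, put $A_\mu=\prod_jA_{\lambda_j\mu_j}(q^{-e_j})$. This equals $1$ when $\phi_\mu$ is trivial.

\begin{lemma}\label{lemred}
Let $\Phi$ be a class function on $M^*$ such that $\Phi(x)$ depends only on the semi-simple part of $x$. Then
$$\sum_{x\in M^*}\chi(x)\Phi(x)=\epsilon\chi(1)q^{\frac{n-m}2}\sum_\mu A_\mu\Sigma_\mu(\Phi),$$
where
$$\Sigma_\mu(\Phi)=\frac1{|\Gamma|}\sum_{w\in\Gamma}\sgn(w)\phi_\mu(w)\sum_{t\in B_w^*}\vartheta_w(t)\Phi(t).$$
\end{lemma}

\begin{proof}
By \cite[Proposition 7.11]{DLu}, the average of $\mathrm{DL}_w\cdot\Phi$ over $M^*$ equals the average of $\vartheta_w\Phi$ over $B_w^*$. By orthogonality in $\Gamma$, we have $\sgn(w)\sum_t\vartheta_w(t)\Phi(t)=\sum_\mu\phi_\mu(w)\Sigma_\mu(\Phi)$. Hence (\ref{green}) gives
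$$\sum_x\chi(x)\Phi(x)=\epsilon\frac{|M^*|}{|\Gamma|}\sum_\mu\Sigma_\mu(\Phi)\sum_w\frac{\phi_\lambda(w)\phi_\mu(w)}{|B_w^*|},\qquad
\chi(1)q^{\frac{n-m}2}=\frac{|M^*|}{|\Gamma|}\sum_w\frac{\phi_\lambda(w)}{|B_w^*|}.$$
Divide the first identity by the second, and use $1/|B_w^*|=q^{-m}\prod_j\mathsf p_{w_j}(q^{-e_j})$.
\end{proof}

The lemma applies to any function of $\Nm_M(x)$ and $h(x)$, since the semi-simple part of $x$ lies in the closure of its conjugacy class. We next estimate the coefficients. Write $\sch_\lambda$ for the Schur function and $\kappa(\lambda)=\sum_i(i-\lceil i/s\rceil)\lambda_i$. Let $\lambda^{(1)},\lambda^{(2)},\dots$ be the bands of $\lambda$. For $\mu$ with at most $s$ rows, define integers $A^0_{\lambda\mu}\geq0$ by
$$\prod_i\sch_{\lambda^{(i)}}(x_1,\dots,x_s)=\sum_\mu A^0_{\lambda\mu}\,\sch_\mu(x_1,\dots,x_s).$$

\begin{lemma}\label{lemcoef}
We have $A_{\lambda\mu}(z)\geq0$ and
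$$\sum_\mu A_{\lambda\mu}(z)\,\sch_\mu(1^s)\leq s^lz^{-\kappa(\lambda)}.$$
If $\mu$ has at most $s$ rows and $z\leq1/2$, then $z^{\kappa(\lambda)}A_{\lambda\mu}(z)=A^0_{\lambda\mu}+O_{l,s}(z)$.
\end{lemma}

\begin{proof}
The number $\mathsf p_w(z)$ is the power sum function of type $w$ evaluated at $1,z,z^2,\dots$. By Frobenius' formula, the denominator of $A_{\lambda\mu}$ is $l!\,\sch_\lambda(1,z,z^2,\dots)>0$. The numerator is a sum of such values, because $\phi_\lambda\phi_\mu$ is a character. This proves non-negativity. Since $\sum_\mu\phi_\mu(w)\sch_\mu$ is the power sum function of type $w$, we also get
\begin{equation}\label{gen}
\sum_\mu A_{\lambda\mu}(z)\,\sch_\mu(x_1,\dots,x_s)=\frac{\sch_\lambda(x_1,\dots,x_s,x_1z,\dots,x_sz,x_1z^2,\dots)}{\sch_\lambda(1,z,z^2,\dots)}.
\end{equation}

Expand both Schur functions over semistandard tableaux of shape $\lambda$ with entries $y\geq0$. An entry $y$ carries the factor $z^{\lfloor y/s\rfloor}$ in the numerator and $z^y$ in the denominator. Subtracting $i-1$ from the entries of row $i$ identifies these tableaux with the arrays $\pi$ of non-negative integers which increase weakly along rows and columns. Put
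$$\alpha=\sum_i(i-1)\lambda_i,\qquad\beta=\sum_i\Big\lfloor\frac{i-1}s\Big\rfloor\lambda_i,\qquad\text{so that }\alpha-\beta=\kappa(\lambda).$$
The denominator is $z^\alpha\sum_\pi z^{|\pi|}$. At $x=(1^s)$, the numerator is at most $z^\beta\sum_\pi z^{|\lfloor\pi/s\rfloor|}$. The entrywise map $\pi\mapsto\lfloor\pi/s\rfloor$ sends such arrays to such arrays and is at most $s^l$ to one. The inequality follows.

Finally, the lowest power of $z$ in the numerator is $z^\beta$. It comes from the tableaux whose first band has entries in $[0,s)$, whose second band has entries in $[s,2s)$, and so on. Its coefficient is therefore $\prod_i\sch_{\lambda^{(i)}}(x)$. The $\sch_\mu(x_1,\dots,x_s)$ with at most $s$ rows are linearly independent, so comparing coefficients in (\ref{gen}) proves the last assertion.
\end{proof}

\section{Sheaves on the norm equation}

Fix a prime $\ell\neq p$ and an isomorphism $\bar{\mathbb Q}_\ell\cong\mathbb C$. Cohomology is taken over $\Fb$, and $F$ denotes Frobenius. Elements $\eta\in\mathbb X$ are identified with Kummer sheaves $\cL_\eta$, and $\cL_{\psi(g)}$ is the Artin-Schreier sheaf of a function $g$. We use two known results.

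\smallskip
(I) \cite[Theorem 0.1]{Fu}, extending \cite{AS,DL}. Let $g$ be a Laurent polynomial in $d$ variables over a finite field, and let $\Delta$ be the convex hull of $0$ and its exponents. Suppose that $\dim\Delta=d$, and that for each face not containing $0$, the part of $g$ on that face has no critical point on $\Gm^d$. Then for any Kummer sheaf $\mathcal K$, the group $H^i_c(\Gm^d,\mathcal K\otimes\cL_{\psi(g)})$ vanishes for $i\neq d$ and has dimension $d!\,{\rm vol}(\Delta)$ for $i=d$. It is pure of weight $d$ if $0$ is interior to $\Delta$.

\smallskip
(II) \cite[4.1.1, 7.4.1, 10.4.5]{K0}. Let $\Kl(\zeta)$ be the $(m-1)$-st direct image with compact supports of $\boxtimes_i(\cL_{\zeta_i}\otimes\cL_\psi)$ under the product map $\Gm^m\to\Gm$. It is the only non-zero direct image, and it is lisse of rank $m$. At $\infty$ all its slopes are $1/m$, so it is geometrically irreducible. At $0$ it is tame, with exactly one Jordan block of character $\eta$ for each distinct $\eta$ in $\zeta$. If $p\nmid m$, the wild inertia at $\infty$ acts on $[v\mapsto bv^m]^*\Kl(\zeta)$ through the $m$ characters $\cL_{\psi(av)}$ with $a^m=m^mb$.

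\smallskip
Let $B=B_{\rm id}$ and $\vartheta=\vartheta_{\rm id}$. Let $T$ be the torus of units of $B$, and let $\cL$ be the rank one sheaf on $T$ attached to $\vartheta$. Over $\Fb$, the torus has coordinates $t_{j,u,i}$ with $u\in\mathbb Z/e_j$ and $1\leq i\leq l_j$. Frobenius shifts $u$ cyclically, and $\cL$ is the product of the sheaves $\cL_{\theta_j^{q^u}}(t_{j,u,i})$. We also write the coordinates as $t_1,\dots,t_m$.

The group $W=\prod_jS_{l_j}^{e_j}$ permutes the index $i$. It lies in the Weyl group of $M^*$, so it preserves $h$ and the norm. The sheaf $\cL$ is pulled back along the $W$-invariant map $t\mapsto(\prod_it_{j,u,i})_{j,u}$, so it is $W$-equivariant, compatibly with $F$. Put
$$X_b=\{t\in T:\ t_1\cdots t_m=b\},\qquad\cF=R^{m-1}{\rm pr}_!\big(\cL\otimes\cL_{\psi(vh(t))}\big),$$
where ${\rm pr}:\Gm\times X_b\to\Gm$ is the projection to the variable $v$.

Let $\Omega$ be the variety over $\Fb$ of all pairs $(h,b)$, where $b\neq0$ and $h$ is a $W$-invariant polynomial in $t_1,\dots,t_m$ of degree $s$ satisfying Definition \ref{nd}. It is open in an affine space, and it contains the pairs $(\sum t_i^s,b)$. The sheaf $\cF$ is defined for each point of $\Omega$.

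\begin{lemma}\label{lemF}
The sheaf $\cF$ is the only non-zero direct image. It is lisse of rank $ms^{m-1}$, pure of weight $m-1$, tame at $0$, and its slopes at $\infty$ are at most $1$. As $(h,b)$ varies, these sheaves form a lisse sheaf on $\Gm\times\Omega$ which is tame along $v=0$.
\end{lemma}

\begin{proof}
Geometrically, $X_b$ is a torus with character lattice $\mathbb Z^m/\mathbb Z(1,\dots,1)$. The Newton polytope of $h$ is the simplex $\Delta$ whose vertices are the exponents of the $t_i^s$. It has normalized volume $ms^{m-1}$ and contains $0$ in its interior. The exponent of a monomial $t^y$ has barycentric coordinates $y_i/s+(s-|y|)/(sm)$. So the polynomials on the proper faces are obtained from $h_s$ by setting some variables to zero. By Definition \ref{nd} they have no critical points on the torus. Thus (I) gives the vanishing, the rank and the purity at every closed point of $\Gm\times\Omega$.

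The universal projection is affine with smooth source. By Artin's theorem \cite[4.1.2]{BBD}, the universal sheaf, shifted by $1+\dim\Omega$, lies in ${}^pD^{\geq0}$. So it has no non-zero local sections with nowhere dense support. It therefore embeds in the direct image of its restriction to a dense open set on which it is lisse. Its stalks have constant dimension and the base is smooth, so it is lisse everywhere.

The critical points of $h$ on $X_b$ satisfy $t_1\partial_1h=\cdots=t_m\partial_mh$ and $t_1\cdots t_m=b$. By Definition \ref{nd} these equations have no solution at infinity, so there are finitely many critical points. If $a$ is not a critical value, then (I) applies to $v(h-a)$ on $\Gm\times X_b$. Its polytope is the pyramid of height one over $\Delta$. The Grothendieck-Ogg-Shafarevich formula now gives
$$\Sw_0(\cF)+\Sw_\infty(\cF\otimes\cL_{\psi(-av)})=ms^{m-1}={\rm rank}\,\cF.$$
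For general $a$, the second term is the sum of $\max(1,\sigma)$ over the slopes $\sigma$ of $\cF$ at $\infty$. Hence $\Sw_0(\cF)=0$ and all $\sigma\leq1$. Finally, $\Sw_0$ is a constructible function on $\Omega$ by \cite[2.1.1]{La1}. It vanishes at all closed points, hence also at the generic point.
\end{proof}

For a tuple $\mu$, let $V_\mu$ be the representation $\sgn\otimes\bigotimes_j(\mathsf S^{\mu_j})^{\otimes e_j}$ of $W$, where $\mathsf S^{\mu_j}$ is the irreducible representation of $S_{l_j}$ attached to $\mu_j$. Let $F$ act on $V_\mu$ by permuting the $e_j$ tensor factors cyclically. Then
$$\cF_\mu=(\cF\otimes V_\mu)^W$$
is a lisse sheaf on $\Gm$ over $\F_q$, pure of weight $m-1$.

For $\gamma\in W$, let $w\in\Gamma$ be the element whose $j$-th component is the product, in cyclic order, of the $e_j$ corresponding components of $\gamma$. The trace of $\gamma F$ on $V_\mu$ is $\sgn(w)\phi_\mu(w)$. The fixed points of $\gamma F$ on $T$ form the group $B_w^*$, and the trace function of $\cL$ on them is $\vartheta_w$. This identification with $B_w^*\subset M^*$ is given by conjugation in $M\otimes\Fb$, so it preserves $h$ and the norm. Each $w$ arises from the same number of $\gamma$. Averaging the trace formula for $\gamma F$ over $W$, we obtain
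\begin{equation}\label{trace}
\Tr(F_v|\cF_\mu)=(-1)^{m-1}\Sigma_\mu\big(\mathbf 1_{\Nm_M=b}\cdot\psi(vh)\big),\qquad v\in\F_q^*.
\end{equation}

Let $R_\mu$ be the rank of $\cF_\mu$, and let $\delta_\mu=\dim\cF_\mu^{I_0}$ be the dimension of its inertia invariants at $0$. A \emph{$\mu$-tableau} $Y$ is a choice, for each $(j,u)$, of a semistandard tableau of shape $\mu_j$ with entries among the solutions of $\zeta^s=\theta_j^{q^u}$.

\begin{lemma}\label{lemrank}
With $Y$ running over the $\mu$-tableaux,
$$R_\mu=\frac1s\sum_Ym=\frac ms\prod_j\sch_{\mu_j}(1^s)^{e_j},\qquad\delta_\mu=\frac1s\sum_Y\delta(Y).$$
\end{lemma}

\begin{proof}
We work over $\Fb$. By Lemma \ref{lemF} and Abhyankar's lemma, the representation of $I_0$ on $\cF_\mu$ is the same at all points of the connected variety $\Omega$. So we may take $h=\sum t_i^s$, and we may sum over the $s$ values $b'$ with $b'^s=b^s$.

The union of these $X_{b'}$ is the preimage of $X_{b^s}$ under the $s$-th power map $[s]$. We have $[s]_*\cL_\eta=\bigoplus_{\zeta^s=\eta}\cL_\zeta$. After the substitution $y_i=vt_i^s$, this gives
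$$\bigoplus_{b'}\cF(b')=\bigoplus_\zeta\mathcal K_\zeta,\qquad\mathcal K_\zeta=\cL_{\zeta_1\cdots\zeta_m}^{-1}\otimes[v\mapsto b^sv^m]^*\Kl(\zeta).$$
Here $\zeta$ runs over the tuples with $\zeta_{j,u,i}^s=\theta_j^{q^u}$. By (II), the sheaf $\mathcal K_\zeta$ has rank $m$, and $\dim\mathcal K_\zeta^{I_0}=\delta(\zeta)$.

The group $W$ permutes the summands as it permutes the tuples. The stabilizer $W_\zeta$ of $\zeta$ acts on the irreducible sheaf $\Kl(\zeta)$ by a character. This character can be read off from
$$H^1_c(\Gm,\Kl(\zeta))=\bigotimes_iH^1_c(\Gm,\cL_{\zeta_i}\otimes\cL_\psi),$$
which is a product of lines in odd degree. So it is the sign character. The orbit of $\zeta$ therefore contributes $\mathcal K_\zeta\otimes(\sgn\otimes V_\mu)^{W_\zeta}$ to $\bigoplus_{b'}\cF_\mu(b')$. By Young's rule, the dimension of the second factor is the number of $\mu$-tableaux with content $\zeta$. Both formulas follow.
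\end{proof}

\section{Proof of Theorems \ref{thmB} and \ref{thmC}}

Let $\iota:\Gm\to\mathbb A^1$ be the inclusion. Let $P$ and $P_\mu$ be the perverse sheaves on $\mathbb A^1$ whose Fourier transforms are $\iota_*\cF[1]$ and $\iota_*\cF_\mu[1]$. They are pure of weight $m-1$, and $P_\mu$ is a direct summand of $P\otimes V_\mu$. Ranks, slopes and constituents of these objects refer to the local systems they define on a dense open set over $\Fb$. The definition gives
\begin{equation}\label{FT}
\sum_{a\in\F_q}\Tr(F_a|P_\mu)\psi(av)=\Tr(F_v|\iota_*\cF_\mu),\qquad v\in\F_q.
\end{equation}

The sheaves $P$ and $P_\mu$ are tame at $\infty$. Indeed, by Laumon's local Fourier transforms (\cite[2.3, 2.4]{La2}, \cite[7.4, 7.5]{K1}), a slope at $\infty$ in $(0,1)$ would make $\cF$ wild at $0$. A slope equal to $1$ would give $\cF$ a singularity in $\Gm$. A slope larger than $1$ would give $\cF$ a slope larger than $1$ at $\infty$. All three are excluded by Lemma \ref{lemF}.

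Let $\rho_\mu$ be the rank of $P_\mu$. For $a\in\Fb$, put
$$c_a(P_\mu)=\rho_\mu+\Sw_a(P_\mu)-\dim\mathcal H^{-1}(P_\mu)_a+\dim\mathcal H^0(P_\mu)_a\ \geq\ \Sw_a(P_\mu).$$
Let $U\subset\mathbb A^1$ be the complement of the poles of $f$. Let $r_a$ be the order of the pole at $a$, with $r_\infty=0$ if $\infty$ is not a pole. By the Grothendieck-Ogg-Shafarevich formula, the Euler characteristic of $R\Gamma_c(U,P_\mu\otimes\cL_{\psi(f)})$ is
\begin{equation}\label{GOS}
(r_\infty-1)\rho_\mu+\sum_{a\in U}c_a(P_\mu)+\sum_{a\in\mathbb A^1\setminus U}\big(\rho_\mu+\Sw_a(P_\mu\otimes\cL_{\psi(f)})\big).
\end{equation}
For $f=t$ and for $f=0$, this complex is the stalk of $\iota_*\cF_\mu$ at $1$ and at $0$ respectively. Hence
\begin{equation}\label{sumc}
\sum_ac_a(P_\mu)=R_\mu,\qquad\rho_\mu=R_\mu-\delta_\mu.
\end{equation}
In the same way, $\sum_ac_a(P)=ms^{m-1}$. Put $D_\mu=rR_\mu-(r-1)\delta_\mu$ and $\tau_\mu=\Tr(F|\cF_\mu^{I_0})$.

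\begin{proposition}\label{propexact}
Suppose that $\cL_{\psi(-f)}$ is not a constituent of $P$. Then $R\Gamma_c(U,P_\mu\otimes\cL_{\psi(f)})$ is a single space $H_\mu$ in degree $0$, and
\begin{equation}\label{exact}
\cE=(-1)^{m-1}\epsilon\chi(1)q^{\frac{n-m}2}\sum_\mu A_\mu\Big(\Tr(F|H_\mu)-\frac{\tau_\mu S(f)}q\Big).
\end{equation}
The space $H_\mu$ has weights at most $m-1$ and dimension at most $D_\mu$. If $f$ is a polynomial, it is pure of weight $m-1$ and has dimension exactly $D_\mu$.
\end{proposition}

\begin{proof}
The group $H_c^{-1}$ vanishes since $U$ is affine, and $H^1_c$ vanishes by the hypothesis. The weight bound is Deligne's theorem \cite{De2}. At a finite pole we have
$$\Sw_a(P_\mu\otimes\cL_{\psi(f)})\leq r_a\rho_\mu+\Sw_a(P_\mu)\leq r_a\rho_\mu+c_a(P_\mu).$$
Also $r=r_\infty+\sum(1+r_a)$, the sum being over the finite poles. So (\ref{GOS}) and (\ref{sumc}) give $\dim H_\mu\leq(r-1)\rho_\mu+R_\mu=D_\mu$, with equality if $f$ is a polynomial. In that case $P_\mu\otimes\cL_{\psi(f)}$ is totally wild at $\infty$. Its extension by zero to $\mathbb P^1$ is then its middle extension, so $H_\mu$ is pure.

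For $a\in\F_q$, let $Z_\mu(a)=\Sigma_\mu(\mathbf 1_{\Nm_M=b,\ h=a})$. By (\ref{trace}) and (\ref{FT}), the functions $Z_\mu(a)$ and $(-1)^{m-1}\Tr(F_a|P_\mu)$ have the same Fourier coefficients at all $v\neq0$. So they differ by a constant, which is found by taking $v=0$:
$$Z_\mu(a)=\frac1q\Sigma_\mu(\mathbf 1_{\Nm_M=b})+(-1)^{m-1}\Big(\Tr(F_a|P_\mu)-\frac{\tau_\mu}q\Big).$$
Multiply by $\psi(f(a))$, sum over $a\in U(\F_q)$ and use the trace formula. Then (\ref{exact}) follows from Lemma \ref{lemred}, applied to $\mathbf 1_{\Nm_M=b}\cdot\psi(f(h))$ and to $\mathbf 1_{\Nm_M=b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first check the hypothesis of Proposition \ref{propexact}. If $f$ has a pole at $\infty$, it holds because $P$ is tame there.

Otherwise $f$ has a finite pole $a$, and $2(p-1)>ms^{m-1}$. Choose $\ell$ to be a primitive root modulo $p$ and congruent to $1$ modulo the orders of the $\theta_j$. Then $\cL$, and hence $R^{m-2}h_!(\cL|_{X_b})$, has coefficients in $\mathbb Q_\ell$. The Fourier transform of $Rh_!(\cL|_{X_b})[m-1]$ restricts to $\cF[1]$ on $\Gm$. The transform is exact for the perverse $t$-structure, and it exchanges constant sheaves with sheaves supported at $0$. So $P$ and $R^{m-2}h_!(\cL|_{X_b})$ have the same non-constant constituents, and the set of these is stable under ${\rm Gal}(\bar{\mathbb Q}_\ell/\mathbb Q_\ell)$. If it contained $\cL_{\psi(-f)}$, it would contain the $p-1$ distinct sheaves $\cL_{\psi(-cf)}$, $c\in\F_p^*$. Each of them contributes $1+r_a\geq2$ to $c_a(P)\leq ms^{m-1}$. This is a contradiction.

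Now $|\tau_\mu|\leq\delta_\mu q^{(m-1)/2}$ by \cite[1.8.1]{De2}, and $|S(f)|\leq(r-1)\sqrt q$. So (\ref{exact}) gives
\begin{equation}\label{bound}
|\cE|\leq\chi(1)q^{\frac{n-1}2}\sum_\mu A_\mu\big(D_\mu+(r-1)\delta_\mu q^{-1/2}\big)\leq r\chi(1)q^{\frac{n-1}2}\sum_\mu A_\mu R_\mu.
\end{equation}
By Lemmas \ref{lemrank} and \ref{lemcoef}, together with $\sch_{\mu_j}(1^s)\leq s^{l_j}$,
$$\sum_\mu A_\mu R_\mu\leq\frac ms\prod_j\Big(s^{l_j(e_j-1)}\sum_{\mu_j}A_{\lambda_j\mu_j}(q^{-e_j})\sch_{\mu_j}(1^s)\Big)\leq\frac ms\prod_js^{l_je_j}q^{e_j\kappa(\lambda_j)}=ms^{m-1}q^\kappa.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lemrank}, we have $\cF_\mu=0$ unless every $\mu_j$ has at most $s$ rows. For the remaining $\mu$, Lemma \ref{lemcoef} gives
\begin{equation}\label{Aasym}
A_\mu=q^\kappa\big(A_\mu^0+O(q^{-1})\big),\qquad A^0_\mu=\prod_jA^0_{\lambda_j\mu_j}.
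\end{equation}
We claim that $\sum_\mu A^0_\mu D_\mu\leq D$, with equality if all $e_j=1$.

For each $(j,u)$, take a set $x_{j,u}$ of $s$ variables indexed by the solutions of $\zeta^s=\theta_j^{q^u}$. A monomial of degree $m$ in these variables determines a multiset $\zeta$ in $\mathbb X$. Let $\Lambda$ be the linear form which sends this monomial to the positive number $(rm-(r-1)\delta(\zeta))/s$. By Lemma \ref{lemrank} and the definition of $D$,
$$D_\mu=\Lambda\Big(\prod_{j,u}\sch_{\mu_j}(x_{j,u})\Big),\qquad D=\Lambda\Big(\prod_{j,u}\ \sum_{\mu'}A^0_{\lambda_j\mu'}\,\sch_{\mu'}(x_{j,u})\Big).$$
Expand the second product, and keep only the terms in which the chosen partition does not depend on $u$. Since the $A^0_{\lambda_j\mu_j}$ are non-negative integers, their $e_j$-th powers are at least as large as they are. This proves the claim. The first assertion of the theorem now follows from (\ref{bound}) and (\ref{Aasym}).

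Let $f$ be a polynomial. Passing from $\chi$ to $\chi_N$ does not change $\kappa$ or $D$. So, after replacing $\F_q$ by the extension of degree ${\rm lcm}(e_j)$, we may assume that all $e_j=1$. The sheaves attached to $\chi_N$ are then the base changes of those attached to $\chi$. Formulas (\ref{exact}) and (\ref{Aasym}) over $\F_{q^N}$ give
$$\frac{\cE_N}{\chi_N(1)q^{N(\frac{n-1}2+\kappa)}}=\pm\sum_\mu A^0_\mu\,\frac{\Tr(F^N|H_\mu)}{q^{N(m-1)/2}}+O(q^{-N/2}).$$
By Proposition \ref{propexact} and the claim, the sum on the right is the sum of the $N$-th powers of $D$ complex numbers of absolute value $1$. By simultaneous approximation, these powers are all arbitrarily close to $1$ for infinitely many $N$. So the upper limit is $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
In the first case $h_s=g_s\sum t_i^s$, which is non-degenerate. In the second case $h_s=g_s\mathsf h_s$, where $\mathsf h_j$ denotes the complete symmetric polynomial of degree $j$. We must show that, in $d\leq m-1$ variables, $\mathsf h_s$ has no critical point with non-zero coordinates. The generating series $\prod_i(1-t_iz)^{-1}$ and Euler's identity give
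$$\partial_i\mathsf h_j=\mathsf h_{j-1}+t_i\partial_i\mathsf h_{j-1},\qquad\sum_i\partial_i\mathsf h_j=(j+d-1)\mathsf h_{j-1}.$$
For $2\leq j\leq s$ we have $0<j+d-1<p$. So such a critical point of $\mathsf h_j$ is a zero of $\mathsf h_{j-1}$, and then a critical point of $\mathsf h_{j-1}$. But $\mathsf h_1$ has no critical point.

Now apply Theorems \ref{thmB} and \ref{thmC} with $f=t$ and $\chi=1$. Here $r=1$ and $S(f)=0$, and the partitions are the columns $(1^{d_i})$. A direct summation gives $\kappa$. A full band of a column has one tableau, and a band of length $c_i$ has $\binom s{c_i}$ tableaux. This gives $D$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Let $h=\Tr_M$, so that $s=1$. By Lemma \ref{lemrank}, $\cF_\mu=0$ unless $\phi_\mu$ is trivial. For that $\mu$, we have $A_\mu=1$ and $R_\mu=m$, and $V_\mu$ is a line on which $F$ acts trivially. So $\cF_\mu=\cF$, and we drop the index $\mu$. By (\ref{sumc}), the rank of $P$ is $\rho=m-\delta(\xi)$.

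Let $\Kl$ be the $(m-1)$-st direct image with compact supports of $\cL\otimes\cL_{\psi(\Tr_M)}$ under the norm $T\to\Gm$. It is a form of $\Kl(\xi)$ over $\F_q$. Let $\omega=\xi_1\cdots\xi_m$, which is the restriction of $\vartheta$ to $\F_q^*$. The substitution $t\mapsto t/v$ gives
\begin{equation}\label{FKl}
\cF=\cL_{\bar\omega}\otimes[v\mapsto bv^m]^*\Kl.
\end{equation}

First, we bound the cohomology. We use the stationary phase formula \cite[2.3.3, 2.4.3]{La2} in the following form. The part of $\cF\otimes\cL_{\psi(-av)}$ with slopes less than $1$ at $\infty$ has rank $c_a(P)$. Its positive slopes are the numbers $\sigma/(1+\sigma)$, where $\sigma$ runs over the positive slopes of $P$ at $a$.

If $p\nmid m$, then (II) and (\ref{FKl}) show that $P$ is tame everywhere. They also show that $c_a(P)=1$ when $a^m=m^mb$, and that $c_a(P)=0$ otherwise. If $p\mid m$, let $m_p$ be the largest power of $p$ dividing $m$. A purely inseparable pullback does not change slopes, so all slopes of $\cF$ at $\infty$ equal $1/m_p$. Hence $c_0(P)=m$, all other $c_a(P)$ vanish, and the positive slopes of $P$ at $0$ equal $1/(m_p-1)$.

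In both cases, $c_a(P)$ is the multiplicity of $a$ as a root of $t^m-m^mb$, and all slopes of $P$ are at most $1$. Moreover, the slope $1$ can occur only at $0$, and only if $p=2$ and $m\equiv2\pmod4$. If $\cL_{\psi(-f)}$ were a constituent of $P$, then the order of each pole of $f$ would be a slope of $P$ at that pole. This forces the excluded case $f=\alpha+\beta/t$. So Proposition \ref{propexact} applies. At each finite pole we now have $\Sw_a(P\otimes\cL_{\psi(f)})\leq r_a\rho$. Therefore (\ref{GOS}) gives
\begin{equation}\label{dimH}
\dim H\leq(r-1)(m-\delta(\xi))+\nu.
\end{equation}

Next, we compute $\tau$. By (II) and (\ref{FKl}), the space $\cF^{I_0}$ is a sum of lines indexed by $\eta\in E(\xi)$. The line indexed by $\eta$ is the $\eta$-eigenline of the inertia group on $\Kl$. Frobenius permutes these lines, and it fixes exactly those with $\eta^q=\eta$. On such a line it acts by $\eta(b)\gamma_\eta$, where $\gamma_\eta$ is its eigenvalue on $(\Kl\otimes\cL_{\bar\eta})^{I_0}$. The latter line injects into $H^1_c(\Gm,\Kl\otimes\cL_{\bar\eta})$. This is the only non-zero cohomology group of that sheaf, and it has dimension one. The trace formula thus gives
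$$\gamma_\eta=(-1)^mG_B(\bar\eta),\qquad G_B(\bar\eta)=\sum_{t\in B^*}\vartheta(t)\bar\eta(\Nm_M(t))\psi(\Tr_M(t)).$$
Note that $G_B(\bar\eta)$ is the product over $j$ of the $l_j$-th powers of the Gauss sums of $\theta_j\bar\eta$ over $\F_{q^{e_j}}$.

Finally, combine Lemma \ref{lemred} with (\ref{trace}) at $v=1$. Multiplying by $\bar\eta(b)$ and summing over $b$, we recover Kondo's formula \cite{Ko}:
\begin{equation}\label{kondo}
G(\chi,\bar\eta)=\epsilon\chi(1)q^{\frac{n-m}2}G_B(\bar\eta).
\end{equation}
It follows that
$$(-1)^m\epsilon\chi(1)q^{\frac{n-m}2}\tau=\sum_{\eta\in E(\xi),\ \eta^q=\eta}\eta(b)G(\chi,\bar\eta).$$
So (\ref{exact}) becomes
$$K_{M,f}(b,\chi,\psi)-C_M(b,\chi)S(f)=(-1)^{m-1}\epsilon\chi(1)q^{\frac{n-m}2}\Tr(F|H).$$
Since $H$ has weights at most $m-1$, Theorem \ref{thmA} follows from (\ref{dimH}). \qed

\begin{remark}\label{remrat}
The same argument gives the best constant for rational $f$, in the sense of Theorem \ref{thmC}. If $p=2$ and $m\equiv2\pmod4$, assume that $f$ does not have a simple pole at $0$. Then the slopes of $P$ at each pole are smaller than the order of the pole. So (\ref{dimH}) is an equality, and $P\otimes\cL_{\psi(f)}$ is totally wild at every pole. If $\infty$ is a pole, then $H$ is pure, and the constant in Theorem \ref{thmA} is best possible.

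If $\infty$ is not a pole, compare with the middle extension to $\mathbb P^1$. This shows that $H$ is an extension of a pure space of weight $m-1$ by the $I_\infty$-invariants of $P\otimes\cL_{\psi(f)}$, which have smaller weights. The same comparison for $f=0$ shows that these invariants have the dimension of the part of $\cF^{I_0}$ of weight less than $m-1$. By the formula for $\gamma_\eta$, applied over an extension field, this dimension is the number $\delta'$ of those $\eta\in E(\xi)$ which occur more than once in $\xi$. The best asymptotic constant is then $(r-1)(m-\delta(\xi))+\nu-\delta'$.
\end{remark}

\section{Further questions}

Theorem \ref{thmB} leaves one case open, namely that of small $p$ and a rational $f$ with no pole at $\infty$. By Proposition \ref{propexact}, the only possible obstruction is an Artin-Schreier constituent of $P$. For the trace, Section 5 shows that this does not occur in odd characteristic.

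\begin{question}
Can the condition $2(p-1)>ms^{m-1}$ in Theorem \ref{thmB} be replaced by $p>2$?
\end{question}

Lemma \ref{lemred} holds for every invariant $h$, but Lemma \ref{lemF} needs non-degeneracy. The exterior powers $\Tr(\wedge^ix)$ with $i\geq2$ are degenerate in the sense of Definition \ref{nd}. The case $\wedge^2$ on ${\rm GL}_4$ is discussed in \cite{WZ}.

\begin{question}
What is the exact exponent of the error term for exterior powers?
\end{question}

For every $\chi$ and $h$ considered here, the main term is a multiple of the same one variable sum $S(f)$. Its non-vanishing is the subject of \cite[Conjecture 1.7]{Wa}, on which the present paper makes no progress. See \cite{Wa2} for partial results.

\end{document}
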